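# An elementary proof of dimension reduction for dipolar Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao, Ben Abdallah and Cai proved that the strongly confined three-dimensional dipolar Gross–Pitaevskii equation is approximated, with $L^2$ error $O(\varepsilon)$, by a cubic Schrödinger equation in two or one dimensions. Their result holds for energy-space data on every bounded time interval. We give one short proof of both cases. It uses the conservation laws, Plancherel's theorem, Gaussian integrals, and the inequalities of Hölder, Young, Sobolev and Gronwall. It needs neither singular integral theory nor the Strichartz estimates for Schrödinger operators with a potential.

## 1. The theorem

Let $d=2$ (pancake) or $d=1$ (cigar), and put $k=3-d$. Write points of $\mathbb R^3$ as $(x,y)\in\mathbb R^d\times\mathbb R^k$, with dual variables $(\xi,\zeta)$. The dipole axis is a unit vector $n=(n',n'')\in\mathbb R^d\times\mathbb R^k$. We use $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$ and $\langle f_1,f_2\rangle=\int\bar f_1f_2$.

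In the weak interaction regime, the Gross–Pitaevskii–Poisson system of [1] is
$$
i\partial_t\Psi=\Big(-\tfrac12\Delta+V(x)+\frac{|y|^2}{2\varepsilon^4}\Big)\Psi+\varepsilon^k\big(m(D)|\Psi|^2\big)\Psi ,
$$
where $m(D)=\beta-\lambda-3\lambda\,\partial_{nn}(-\Delta)^{-1}$ has the symbol
$$
m(\xi,\zeta)=\beta-\lambda+3\lambda\,\frac{(n'\cdot\xi+n''\cdot\zeta)^2}{|\xi|^2+|\zeta|^2}.
$$
Let $M_\varepsilon$ be the Fourier multiplier with symbol $m(\varepsilon\xi,\zeta)$, and set
$$
H=-\tfrac12\Delta_x+V(x),\qquad K=\tfrac12(-\Delta_y+|y|^2-k),\qquad w(y)=\pi^{-k/4}e^{-|y|^2/2}.
$$
Then $\|w\|_2=1$, $Kw=0$, and $K\ge1$ on the orthogonal complement of $w$.

Substitute $\Psi=\varepsilon^{-k/2}e^{-ikt/(2\varepsilon^2)}\psi(t,x,y/\varepsilon)$ and take initial data in the transverse ground state. This gives
$$
i\partial_t\psi=(H+\varepsilon^{-2}K)\psi+(M_\varepsilon|\psi|^2)\psi,\qquad \psi(0)=\phi_0(x)w(y). \tag{1}
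$$
The limit equation on $\mathbb R^d$ is
$$
i\partial_t\phi=H\phi+g|\phi|^2\phi,\qquad \phi(0)=\phi_0,\qquad g=(2\pi)^{-k/2}\Big(\beta-\lambda+\frac{3\lambda|n''|^2}{k}\Big). \tag{2}
$$
The energy spaces are
$$
X_d=\{f\in H^1(\mathbb R^d):\sqrt V f\in L^2\},\qquad X_3=\{f\in H^1(\mathbb R^3):(\sqrt V+|y|)f\in L^2\}.
$$

A *solution* is a function in $C(\mathbb R;X)\cap C^1(\mathbb R;X^*)$, with $X=X_3$ or $X_d$, that satisfies the equation and conserves the $L^2$ norm and the energy. The energies of (1) and (2) are
$$
\langle\psi,H\psi\rangle+\varepsilon^{-2}\langle\psi,K\psi\rangle+\tfrac12\langle|\psi|^2,M_\varepsilon|\psi|^2\rangle
\qquad\text{and}\qquad
\langle\phi,H\phi\rangle+\tfrac g2\|\phi\|_4^4 .
$$

**Theorem.** *Let $d\in\{1,2\}$, $\beta\ge0$ and $-\beta/2\le\lambda\le\beta$. Let $V\ge0$ be $C^2$ with bounded second derivatives, and let $\phi_0\in X_d$ with $\|\phi_0\|_2=1$. If $\psi$ and $\phi$ are solutions of (1) and (2), then*
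$$
\|\psi(t)-\phi(t)w\|_{L^2(\mathbb R^3)}\le C\,\varepsilon\,e^{Ct}\qquad\text{for all } t\ge0,\ \varepsilon>0 .
$$
*The constant $C$ depends only on $\beta$, $\|D^2V\|_\infty$ and $\|\phi_0\|_{X_d}$.*

This contains Theorem 5.1 of [1], stated there as "the main result", and its one-dimensional counterpart, Theorem 5.5. The function $\psi^\varepsilon$ of [1] is $e^{-ikt/(2\varepsilon^2)}\psi$. In the coordinates of [1],
$$
g=\frac{\beta-(1-3n_3^2)\lambda}{\sqrt{2\pi}}\quad(d=2),\qquad\qquad g=\frac{\beta+\frac12(1-3n_3^2)\lambda}{2\pi}\quad(d=1).
$$
(The rescaled cigar equation in the arXiv version of [1] has two misprints: $\varepsilon$ for $\varepsilon^2$ in the dipolar term, and the sign of the transverse potential. Equation (1) is what the rescaling there produces.)

In [1], $V$ is also assumed smooth, with all derivatives of order at least two bounded. The standard Cauchy theory then provides unique global solutions in the above sense; see [2], [7] and [8, §9.2]. As in [1], these solutions are taken as given. We use nothing from that theory except the conservation laws.

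## 2. Previous work and what is new

Ben Abdallah, Méhats, Schmeiser and Weishäupl [4] treated the problem without the dipolar term, using energy estimates, Strichartz estimates and anisotropic Sobolev inequalities. Hong and Jin [10, Appendix A] later gave another Strichartz-based treatment of the cigar limit, also without the dipolar term. Carles, Markowich and Sparber [7] studied dipolar reductions for particular orientations of $n$.

The only proof I know of the dipolar theorem for energy-space data is that of [1]. After an energy estimate, it splits the error into five terms and bounds them using:

- inhomogeneous Strichartz estimates for $e^{-itH}$, which for general $V$ rest on Fujiwara's parametrix [9];
- Calderón–Zygmund estimates for the Poisson equation in $L^p$, $p\ne2$;
- $L^p$ bounds, uniform in $\varepsilon$, for derivatives of the effective quasi-2D kernel;
- Sobolev inequalities in mixed transverse and longitudinal norms.

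Two of the five estimates are referred to [4], and the cigar case is left to the reader. Bao, Le Treust and Méhats [3] later obtained finer results for harmonic $V$. These are local in time and need data with five derivatives and five moments, so they do not imply the theorem.

**What is new is the proof**, which uses none of the four tools listed above. We differentiate the $L^2$ norm of the error in the ground mode. Because the self-consistent potential is real, the term that would require a pointwise bound on it drops out. The potential then has to be estimated only in $L^2$ with a Gaussian weight, and in that norm Plancherel's theorem gives the linear rate. Two error terms remain, and they are bounded in the same way for $d=1$ and $d=2$.

Dispersion enters only for $d=2$, through a known bound on the limit solution $\phi$. We prove that bound directly in Section 5.

Several ingredients are borrowed. The projection onto $w$ and the spectral gap estimate come from [4] and [1]. A product form of Ladyzhenskaya's inequality is applied to the excited modes of a waveguide in [11]. The splitting of the symbol into even and odd parts appears in [3]. Section 5 uses the classical $TT^*$ idea [12], and treats cutoff errors as source terms in the spirit of [5].

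**Conventions.** We write $A\lesssim B$ for $A\le CB$, with $C$ as in the theorem. The error is at most $2$, so we may assume $\varepsilon\le1$.

The symbol $m$ is real and even, and lies between $\beta-\lambda$ and $\beta+2\lambda$. Hence $M_\varepsilon$ preserves real functions and
$$
0\le M_\varepsilon\le3\beta\quad\text{on }L^2(\mathbb R^3). \tag{3}
$$
Similarly $0\le g\le3\beta$, so the conservation laws for (2) give
$$
\sup_t\|\phi(t)\|_{X_d}\lesssim1. \tag{4}
$$

## 3. The potential of a product state

**Lemma 1.** *There is a real function $h(y)$ with $\|h\|_\infty\lesssim1$ and $\int hw^2\,dy=g$ such that, for all $\rho\in H^1(\mathbb R^d)$,*
$$
\big\|\sqrt w\,\big(M_\varepsilon(\rho w^2)-\rho h\big)\big\|_{L^2(\mathbb R^3)}\lesssim\varepsilon\|\nabla\rho\|_2 .
$$

*Proof.* We have $\widehat{w^2}(\zeta)=e^{-|\zeta|^2/4}$. So the Fourier transform in $x$ of $M_\varepsilon(\rho w^2)$ is $\hat\rho(\xi)h_{\varepsilon\xi}(y)$, where
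$$
h_\eta(y)=(2\pi)^{-k}\int m(\eta,\zeta)\,e^{-|\zeta|^2/4}e^{iy\cdot\zeta}\,d\zeta .
$$
Take $h=h_0$, which is real and bounded. The spherical mean of $(n''\cdot\zeta)^2/|\zeta|^2$ is $|n''|^2/k$, so
$$
\int hw^2\,dy=(2\pi)^{-k}\int m(0,\zeta)e^{-|\zeta|^2/2}\,d\zeta=g .
$$
Since $\int(1+|y|)^2w\,dy<\infty$, Plancherel's theorem in $x$ reduces the lemma to
$$
|h_\eta(y)-h_0(y)|\lesssim|\eta|\,(1+|y|). \tag{5}
$$
Write $m(\eta,\zeta)-m(0,\zeta)=3\lambda(A+B)$, where
$$
A=\frac{(n'\cdot\eta)^2-|\eta|^2(n''\cdot\zeta)^2/|\zeta|^2}{|\eta|^2+|\zeta|^2},\qquad B=\frac{2(n'\cdot\eta)(n''\cdot\zeta)}{|\eta|^2+|\zeta|^2}.
$$
We have $|A|\le|\eta|^2/(|\eta|^2+\zeta_1^2)$, whose integral in $\zeta_1$ is $\pi|\eta|$. If $k=2$, the Gaussian makes the $\zeta_2$ integral converge. So $A$ contributes $O(|\eta|)$.

The term $B$ is odd in $\zeta$, so in its contribution we may replace $e^{iy\cdot\zeta}$ by $e^{iy\cdot\zeta}-1$. Since $|B|\,|e^{iy\cdot\zeta}-1|\le2|\eta||y|$, it contributes $O(|\eta||y|)$. This proves (5). $\square$

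## 4. Proof of the theorem

Let $a=\int\psi w\,dy$, so that $aw$ is the orthogonal projection of $\psi$ onto the ground mode. Put
$$
u=\phi w,\qquad \chi=a-\phi,\qquad q=\psi-aw,\qquad\text{so that}\qquad \psi=u+\chi w+q .
$$
Define
$$
\delta(t)=\big(\|\chi(t)\|_2^2+\varepsilon^2\big)^{1/2},\qquad b(t)=1+\|\phi(t)\|_\infty .
$$
Then $\delta(0)=\varepsilon$ and $\varepsilon\le\delta\le\sqrt5$. We show that $\delta'\lesssim b^2\delta$ at every time at which $b$ is finite.

**Step 1: the energy bound.** Since $Kw=0$, the energy of $\psi$ at $t=0$ is $\lesssim1$. Energy conservation, $V\ge0$ and (3) give
$$
\|\nabla_x\psi\|_2^2+\varepsilon^{-2}\langle q,Kq\rangle\lesssim1 .
$$
We also have
$$
\|q\|_2^2\le\langle q,Kq\rangle,\qquad \|\nabla_yq\|_2^2\le2\langle q,Kq\rangle+k\|q\|_2^2,\qquad \|\nabla a\|_2^2+\|\nabla_xq\|_2^2=\|\nabla_x\psi\|_2^2 .
$$
Together with (4), this shows that both $f=q$ and $f=\chi w$ satisfy
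$$
\|f\|_2+\|\nabla_yf\|_2\lesssim\delta,\qquad\|\nabla_xf\|_2\lesssim1 .
$$
Rescaling each coordinate separately in Sobolev's inequality on $\mathbb R^3$ gives its product form $\|f\|_6^3\lesssim\prod_{j=1}^3\|\partial_jf\|_2$. Hence
$$
\|f\|_4^4\le\|f\|_2\|f\|_6^3\lesssim\delta^{1+k}\lesssim\delta^2 .
$$
Since $\|\chi w\|_p=\|\chi\|_p\|w\|_p$, we conclude that
$$
\|\chi\|_2+\|q\|_2+\|\chi\|_4^2+\|q\|_4^2\lesssim\delta . \tag{6}
$$

**Step 2: the potential.** Let $W=M_\varepsilon|\psi|^2$ and $W_0=|\phi|^2h$. Both are real. By (6),
$$
\big\||\psi|^2-|u|^2\big\|_2\le2\|u\|_\infty\|\psi-u\|_2+\|\psi-u\|_4^2\lesssim b\,\delta .
$$
By (4), $\|\nabla|\phi|^2\|_2\lesssim b$. Write
$$
W-W_0=M_\varepsilon\big(|\psi|^2-|u|^2\big)+\big(M_\varepsilon(|\phi|^2w^2)-|\phi|^2h\big).
$$
Applying (3) to the first term and Lemma 1 to the second gives
$$
\|\sqrt w\,(W-W_0)\|_2\lesssim b\,\delta . \tag{7}
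$$

**Step 3: the differential inequality.** Project (1) onto $w$ and subtract (2). Since $Kw=0$ and $\int hw^2\,dy=g$,
$$
i\partial_t\chi=H\chi+\int(W\psi-W_0u)\,w\,dy ,
$$
where
$$
W\psi-W_0u=W\chi w+W_0q+(W-W_0)(u+q).
$$
Since $\chi\in C(\mathbb R;X_d)\cap C^1(\mathbb R;X_d^*)$, we may pair the equation with $\chi$ and take imaginary parts. The terms $\langle\chi,H\chi\rangle$ and $\langle\chi w,W\chi w\rangle$ are finite and real, so they drop out. By Hölder's inequality, (6) and (7),
$$
\begin{aligned}
\delta\,\delta'&=\operatorname{Im}\langle\chi w,W_0q\rangle+\operatorname{Im}\langle\chi w,(W-W_0)(u+q)\rangle\\
&\le\|W_0\|_\infty\|\chi\|_2\|q\|_2+\|\sqrt w\,(W-W_0)\|_2\Big(\|\chi\sqrt w\|_2\|u\|_\infty+\|\chi\sqrt w\|_4\|q\|_4\Big)\\
&\lesssim b^2\delta^2 .
\end{aligned}
$$
Gronwall's inequality and (6) now give
$$
\|\psi(t)-\phi(t)w\|_2\lesssim\delta(t)\le\varepsilon\exp\Big(C\int_0^tb(s)^2\,ds\Big). \tag{8}
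$$

For $d=1$ we have $b\lesssim1$ by (4) and $H^1(\mathbb R)\subset L^\infty(\mathbb R)$, and the theorem follows. For $d=2$ it follows from (8) and Lemma 2 below. $\square$

## 5. The limit solution in two dimensions

**Lemma 2.** *For $d=2$ and $T\ge0$, we have $\int_0^T\|\phi(t)\|_\infty^2\,dt\lesssim1+T$.*

This statement involves neither $\varepsilon$ nor the dipolar operator. Under the hypotheses of [1], finiteness of the integral is part of the known Cauchy theory: $\phi\in L^4_{\rm loc}(\mathbb R;W^{1,4}(\mathbb R^2))$ by [6, Lemma 4.1 and Theorem 4.2]. Together with (8), that already gives the theorem of [1]. We give a direct proof so that no such result is needed.

*Proof.* Let $L=i\partial_t+\frac12\Delta$.

**(a) A free estimate.** We claim that if $v$, $\nabla v$ and $Lv$ belong to $L^2(\mathbb R\times\mathbb R^2)$, then
$$
\int_{\mathbb R}\|v(t)\|_\infty^2\,dt\lesssim N(v):=\iint\big(|v|^2+|\nabla v|^2+|Lv|^2\big)\,dx\,dt . \tag{9}
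$$
Using the space-time Fourier transform, $N(v)=(2\pi)^{-3}\iint\omega|\hat v|^2$, where $\omega=1+|\xi|^2+(\tau+|\xi|^2/2)^2$.

For $s>0$, let $G_s$ be the inverse Fourier transform of $e^{-s\omega}$. Two Gaussian integrals, first in $\tau$ and then in $\xi$, give
$$
G_s(t,x)=e^{-s}\,\frac{e^{-t^2/(4s)}}{\sqrt{4\pi s}}\cdot\frac{e^{-|x|^2/(4s+2it)}}{\pi(4s+2it)} .
$$
Since $|4s+2it|\ge4\sqrt{s|t|}$,
$$
\|G_s\|_{L^1_tL^\infty_x}\lesssim\frac{e^{-s}}{s}\int_{\mathbb R}e^{-t^2/(4s)}|t|^{-1/2}\,dt\lesssim s^{-3/4}e^{-s},
$$
which is integrable over $s>0$.

Let $f$ be bounded with compact support. Use Cauchy–Schwarz with the weight $\omega$, the identity $\omega^{-1}=\int_0^\infty e^{-s\omega}ds$, and Young's inequality in $t$:
$$
|\langle f,v\rangle|^2\le N(v)\int_0^\infty\langle f,G_s*f\rangle\,ds\le N(v)\,\|f\|_{L^2_tL^1_x}^2\int_0^\infty\|G_s\|_{L^1_tL^\infty_x}\,ds .
$$
Taking the supremum over such $f$ with $\|f\|_{L^2_tL^1_x}\le1$ proves (9).

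**(b) Freezing the potential.** Let $\Lambda=1+\|D^2V\|_\infty$. Taylor's formula gives
$$
0\le V\big(x-\nabla V(x)/\Lambda\big)\le V(x)-\frac{|\nabla V(x)|^2}{2\Lambda},
$$
so $|\nabla V|\lesssim\sqrt V$. By Taylor's formula again,
$$
|V(x)-V(c)|\lesssim1+\sqrt{V(x)}\qquad\text{when }|x-c|\lesssim1 . \tag{10}
$$

Fix an integer $j$ and a function $\theta\in C_c^\infty(\mathbb R\times\mathbb R^2)$ equal to $1$ on $[0,1]^3$. For $c\in\mathbb Z^2$, put $\theta_c(t,x)=\theta(t-j,x-c)$ and $v_c=e^{itV(c)}\theta_c\phi$. By (2),
$$
Lv_c=e^{itV(c)}\Big[\big(V-V(c)+g|\phi|^2\big)\theta_c\phi+(L\theta_c)\phi+\nabla\theta_c\cdot\nabla\phi\Big].
$$
Therefore (10) gives
$$
|v_c|+|\nabla v_c|+|Lv_c|\lesssim\mathbf 1_{\operatorname{supp}\theta_c}\Big((1+\sqrt V)|\phi|+|\nabla\phi|+|\phi|^3\Big).
$$
The supports have bounded overlap and lie in a common time interval of fixed length. By (9), (4) and $H^1(\mathbb R^2)\subset L^6(\mathbb R^2)$,
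$$
\int_j^{j+1}\|\phi(t)\|_\infty^2\,dt\le\sum_c\int_{\mathbb R}\|v_c(t)\|_\infty^2\,dt\lesssim\sum_cN(v_c)\lesssim\sup_t\big(\|\phi(t)\|_{X_2}^2+\|\phi(t)\|_6^6\big)\lesssim1 .
$$
Summing over $0\le j\le T$ finishes the proof. $\square$
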